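\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Extended wave functions without commuting transfer matrices
in Tribonacci systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known extended states of general Fibonacci systems lie at finitely many
energies, where the renormalized transfer matrices commute, and the on-site
model has none of them. We prove that Tribonacci systems have extended states
on a set of energies of positive Hausdorff dimension, although their matrices
commute at no stage of the renormalization. Such sets occur throughout the band
of the weakly modulated on-site model, near commuting energies of mixed models
of any strength, and at low frequencies in every harmonic chain. They survive
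all small changes of the parameters. The states have a transmission coefficient
bounded below at every length and show no multifractality.
\end{abstract}

\maketitle

To say that a wave function is critical says little about how it conducts. A
potential generated by an aperiodic primitive substitution has a spectrum of
zero Lebesgue measure \cite{Lenz}, so there is no band of Bloch states.
Individual energies may nevertheless transmit through samples of any length. We
shall call an energy \emph{extended} if the transfer matrices across all finite
segments of the chain are bounded by one constant. How many such energies can a
quasiperiodic chain of finitely many atomic species have, and what produces
them?

The standard answer is commutation. Maci\'a and Dom\'{\i}nguez-Adame \cite{MD}
found extended states in general Fibonacci systems at energies where two block
transfer matrices commute. The same mechanism operates in the random dimer
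model \cite{DWP} and in the Thue--Morse chain \cite{TM}. It gives at most
countably many energies, as Bovier and Ghez stressed \cite{BG}. In the
Fibonacci case it gives finitely many, and none for the on-site model. The
resulting states also remain extended if the blocks are shuffled, so they make
no use of long-range order. Recently Liu and Lv \cite{LL} proved that the
Thue--Morse spectrum has dimension one by selecting nested energy intervals on
which a scalar deviation from the free trace map shrinks. That substitution is
not invertible, and the multiplier of the deviation has zeros. The Tribonacci
chain, which follows the Fibonacci chain in the natural family of invertible
substitutions, was studied at strong modulation by Krebbekx \emph{et al.}
\cite{K}, who found multifractal states.

In this letter we prove that Tribonacci systems possess \emph{uncountably many
extended states at which the transfer matrices never commute}. The energies
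form sets of positive Hausdorff dimension, require no tuning of parameters, and
occur in the on-site model. To our knowledge no such states were known for an
invertible substitution.

As in Ref.~\cite{MD}, we renormalize the matrices themselves. We look for
energies at which they approach a commuting family without reaching it. On that
family the renormalization is an automorphism of a torus, a fact exploited for
the Fibonacci chain in Ref.~\cite{DG}. Small deviations from it are governed by
a form of the twisted cocycle of the substitution \cite{BS}. For the Tribonacci
chain the deviation is a vector in a plane, and the linearized renormalization
preserves area, so it cannot contract all vectors. We show, however, that the
energy can be chosen so that the vector is first turned into a suitable
direction and then contracted, and that this can be repeated forever. The
construction is in the spirit of the blenders of Bonatti and D\'{\i}az
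\cite{BD}, and its nested intervals are closest to those of Ref.~\cite{LL}.

Let $\sigma$ be the substitution $a\to ab$, $b\to ac$, $c\to a$, let
$\omega^*=abacaba\ldots$ be its fixed point, and let $\theta\approx1.839$ be
the real root of $\theta^3=\theta^2+\theta+1$. A Tribonacci chain is any
two-sided sequence $\omega$ whose finite segments all occur in $\omega^*$. We
consider
\[
H=\sum_n\Big\{V_{\omega_n}|n\rangle\langle n|
+t_{\omega_n\omega_{n+1}}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)\Big\},
\qquad t_{ij}=t_{ji}>0 .
\]
Only $t_{aa},t_{ab},t_{ac}$ occur, so we can always write
$t_{ij}=\sqrt{\mu_i\mu_j}$ with $\mu_j>0$. In terms of
$v_n=\sqrt{\mu_{\omega_n}}\,u_n$, the equation $Hu=Eu$ becomes
\begin{equation}
v_{n+1}+v_{n-1}=\xi_{\omega_n}v_n,\qquad \xi_j=(E-V_j)/\mu_j .
\label{wave}
\end{equation}
A harmonic chain with unit springs and masses $m_j$ obeys the same equation at
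frequency $\Omega$, with $\xi_j=2-m_j\Omega^2$. The vector
$(v_n+v_{n-1},\,v_n-v_{n-1})$ is advanced by the unimodular matrices
\begin{equation}
T_j=T(\xi_j),\qquad
T(\xi)=\begin{pmatrix}\xi/2&\xi/2+1\\ \xi/2-1&\xi/2\end{pmatrix},
\label{T}
\end{equation}
and a word $w=w_1\cdots w_N$ has the matrix $M(w)=T_{w_N}\cdots T_{w_1}$.

Two matrices (\ref{T}) commute only if they are equal. In the Fibonacci system
of Ref.~\cite{MD}, with $V_a=-V_b=\alpha$ and $\gamma=t_{aa}/t_{ab}\ne1$, this
selects the energy $E=\alpha(1+\gamma^2)/(1-\gamma^2)$. (The first preprint
version of Ref.~\cite{MD} quotes a cubic condition; the difference plays no
role here.) At other energies the Fibonacci blocks cannot even approach a
commuting pair, because the renormalization conserves
$\tr(T_aT_bT_a^{-1}T_b^{-1})=2+(\xi_a-\xi_b)^2$ \cite{KKT}. With three letters
the outcome is different. There is a \emph{universal constant} $d>0$ for which
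the following statements hold in every Tribonacci chain.

(A) \emph{On-site model.} Let all $\mu_j=1$ and put $\lambda=\max_j|V_j|$. For
each open interval $I\subset(-2,2)$ there is $\lambda_0>0$ such that, whenever
$\lambda\le\lambda_0$, the interval $I$ contains a compact set $\mathcal E$ of
extended energies of Hausdorff dimension at least $d$.

(B) \emph{Mixed model.} Suppose that for some values of $V_j,\mu_j$ there is an
energy $E_0$ with $\xi_a=\xi_b=\xi_c\in(-2,2)$. Then each open interval
$I\ni E_0$ contains such a set $\mathcal E$, for these parameters and for all
parameters sufficiently close to them.

(C) \emph{Harmonic chain.} For all positive masses and every $\Omega_0>0$, the
interval $(0,\Omega_0)$ contains such a set of extended frequencies.

In each case one bound on the transfer matrices serves the whole set. The
modulation in (B) can be arbitrarily strong. If $b$ and $c$ are the same atom,
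its hypothesis is the Fibonacci commutation condition above, together with
$|E_0-\alpha|<2t_{aa}$. Thus the atoms and bonds of Ref.~\cite{MD}, placed in
Tribonacci order, yield a Cantor set instead of one energy.

These states do not come from commutation. The block matrices
$W_n=M(\sigma^n(a))$ satisfy
\begin{equation}
W_{n+3}=W_nW_{n+1}W_{n+2},\qquad W_0=T_a,\quad W_1=T_bT_a,\quad
W_2=T_cT_aT_bT_a .
\label{W}
\end{equation}
The recursion can be inverted, so any three consecutive $W_n$ generate the same
group as $T_a,T_b,T_c$. They commute only if $\xi_a=\xi_b=\xi_c$. Unless the
chain is homogeneous this happens at no more than one energy. At every other
point of $\mathcal E$, the same atoms placed independently at random would give
a positive Lyapunov exponent \cite{F}.

To prove (A)--(C) we first put the renormalization in a geometric form. Set
$P_0=\one$ and $P_{n+1}=P_nW_n$. Then $P_n$ is the matrix of the word
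$\sigma^{n-1}(a)\cdots\sigma(a)a$. This word is a prefix of $\omega^*$, since
each arises from the preceding one by applying $\sigma$ and appending $a$.
Equation (\ref{W}) and the Cayley--Hamilton theorem give
\begin{equation}
P_{n+4}=P_{n+3}P_n^{-1}P_{n+3}=\tr(P_{n+3}P_n^{-1})\,P_{n+3}-P_n ,
\label{P}
\end{equation}
the matrix version of a known recursion for palindromic prefixes \cite{JP}.

Let $X^\dagger$ denote $X$ with its diagonal entries exchanged, so that
$(XY)^\dagger=Y^\dagger X^\dagger$. We have $T_j^\dagger=T_j$, and
$P_0,\ldots,P_3$ belong to palindromes. By (\ref{P}), all $P_n$ therefore lie
in the three-dimensional space $X^\dagger=X$. On this space the determinant is
a quadratic form of signature $(2,1)$. The maps $P\mapsto gPg^\dagger$ with
$g\in SL(2,\mathbb R)$ constitute its connected Lorentz group, and $g$ can be
taken close to $\one$ when the map is close to the identity. These maps
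preserve (\ref{P}) and conjugate all the $W_n=P_n^{-1}P_{n+1}$ by one and the
same matrix. We may also conjugate everything by a real diagonal matrix.

Write
\[
P_n=\sqrt{1+s_n^2}\,R(\psi_n)+s_n\begin{pmatrix}0&1\\1&0\end{pmatrix},
\qquad R(\psi)=e^{\psi J},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
so that $\|P_n^{\pm1}\|\le e^{|s_n|}$. Every prefix of $\omega^*$ has the form
$\sigma(w)$ or $\sigma(w)a$ with $w$ a shorter prefix. By induction it is a
concatenation of \emph{distinct} words $\sigma^n(a)$. Moreover, the matrix of
any segment is a quotient of the matrices of two prefixes. Hence, if $s_n$ is
measured after applying a Lorentz transformation $g$,
\begin{equation}
\|M(w)\|\le\|g\|^2\exp\Big(4\sum_{n\ge0}|s_n|\Big)
\quad\text{for every segment } w .
\label{bound}
\end{equation}
Our task is to make this series converge.

Up to a common shift of the angles, a quadruple $(P_0,\ldots,P_3)$ is described
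by $s=(s_0,\ldots,s_3)$ and
$\phi=(\phi_0,\phi_1,\phi_2)\in(\mathbb R/2\pi\mathbb Z)^3$, where
$\phi_n=\psi_{n+1}-\psi_n$. One step of (\ref{P}) is an analytic map
\begin{equation}
\Phi(\phi,s)=\big(Q\phi+O(|s|^2),\ A(\phi)s+O(|s|^3)\big).
\label{Phi}
\end{equation}
The matrices $Q$ and $A(\phi)$, both of determinant one, represent the
recursions
\begin{equation}
\phi_{n+3}=\phi_n+\phi_{n+1}+\phi_{n+2},\qquad
s_{n+4}=d_{n+3}s_{n+3}-s_n,\qquad d_n=2\cos\phi_n .
\label{lin}
\end{equation}
The coordinates and (\ref{Phi}) extend holomorphically to complex $\phi$ and
small complex $s$. All three results will follow from one criterion.

(D) Let $D$ be a complex disc centered on the real axis. Consider the reference
curve $\phi=\phi^0+\zeta\,\mathbf l$, $s=0$, $\zeta\in D$, where $\phi^0$ is
real and the entries of $\mathbf l$ are all positive or all negative. There are
$\eta_0,C>0$ with the following property. Suppose that a holomorphic family of
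quadruples, real for real $\zeta$, stays within $\eta\le\eta_0$ of the
reference curve on $D$. Then there is a compact set $Z\subset D\cap\mathbb R$
such that
\begin{itemize}
\item[(i)] $Z$ carries a probability measure that gives mass at most
$C\delta^d$ to each interval of length $\delta$, so that $\dim_HZ\ge d$;
\item[(ii)] for each $\zeta\in Z$ there is a Lorentz transformation within
$C\eta$ of the identity after which $\sum_n|s_n|\le C\eta$.
\end{itemize}

We begin the proof of (D) by removing the Lorentz freedom. The sequences
$\cos\psi_n$ and $\sin\psi_n$ solve the second recursion in (\ref{lin}). Their
first four terms span a space $G(\phi)$, and $A(\phi)G(\phi)=G(Q\phi)$. If
$\sin\phi_0\ne0$, this space is a plane complementary to the vectors $(0,0,z)$
with $z\in\mathbb R^2$. For such $\phi$ and small $s$, let $\Gamma$ apply the
pure boost that carries the span of $P_0,P_1$ to the plane $s=0$. This boost is
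analytic in $(\phi,s)$ and differs from the identity by $O(|s|)$. To first
order it projects $s$ along $G(\phi)$ onto the vectors $(0,0,z)$.

Put $F=Q^{11}$. Whenever $\sin\phi_0\ne0$ and $\sin(F^N\phi)_0\ne0$, we obtain
\begin{equation}
\Gamma\Phi^{11N}\big(\phi,(0,0,z)\big)
=\Big(F^N\phi+O(|z|),\ \big(0,0,B_N(\phi)z+O(|z|^2)\big)\Big).
\label{ret}
\end{equation}
Here $B_N(\phi)$ is the $2\times2$ matrix induced by (\ref{lin}) on the
quotient by $G$. For fixed $N$ the errors are uniform on compact sets of such
$\phi$, real or complex. The $B_N$ multiply along orbits. Computing
determinants in a basis that starts with the cosine and sine solutions gives
\begin{equation}
\det B_N(\phi)=\sin\phi_0\,/\sin(F^N\phi)_0 .
\label{det}
\end{equation}

The turning of $z$ will take place near a periodic orbit of $Q$. Each row of
integers $k_0,\ldots,k_{10}$ below, continued periodically, satisfies
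$k_{n+3}\equiv k_n+k_{n+1}+k_{n+2}$ and has sum zero modulo $397$. Thus
$\phi_n=2\pi k_n/397$ defines two fixed points $\pp,\qq$ of $F$, both with
$\sin\phi_0\ne0$. Under each row we list $\cos\phi_n$ to within $0.01$:
\[
\begin{array}{c|rrrrrrrrrrr}
\pp&5&174&-138&41&77&-20&98&155&-164&89&80\\
&1.00&-0.93&-0.58&0.80&0.34&0.95&0.02&-0.77&-0.85&0.16&0.30\\ \hline
\qq&3&25&76&104&-192&-12&-100&93&-19&-26&48\\
&1.00&0.92&0.36&-0.08&-0.99&0.98&-0.01&0.10&0.96&0.92&0.73
\end{array}
\]
At either point the eleven-step matrix of (\ref{lin}) is the identity on $G$,
because the angles sum to zero, and $\det B_1=1$. So $\tr B_1+2$ equals the
trace of the inverse of that matrix.

To find this trace, use $s_n=d_{n+3}s_{n+3}-s_{n+4}$ to express $s_i$,
$0\le i\le3$, through $s_{11},\ldots,s_{14}$. The coefficient of $s_{i+11}$ is
a sum over the orderings of $11=3+4+4$. It equals $d_{i+3}+d_{i+7}+d_{i+11}$,
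except that the last term is absent for $i=3$, where that path stops at
$s_{11}$. Each $d_n$ occurs once in the total, and so
\begin{equation}
\tr B_1=\sum_{n=0}^{10}2\cos\phi_n-2,\qquad
-1.4<\tr B_1(\pp)<-0.8,\qquad \tr B_1(\qq)>7 .
\label{trace}
\end{equation}
Hence $B_1(\qq)$ is hyperbolic, while $\mathcal R=B_1(\pp)$ is a rotation for a
suitable Euclidean norm on the $z$ plane. We use this norm and its Hermitian
extension from now on.

The second row of integers is $80$ times the first modulo $397$. The two traces
are therefore Galois conjugates in $\mathbb Q(e^{2\pi i/397})$. If the
eigenvalues of $\mathcal R$ were roots of unity, every conjugate of its trace
would lie in $[-2,2]$, contradicting (\ref{trace}). Consequently
\emph{$\mathcal R$ is an irrational rotation}.

Next we describe a long passage near $\pp$. The matrix $Q$ has the eigenvector
$\ee=(1,\theta,\theta^2)$ and a stable plane $Y$ with complex eigenvalues of
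modulus $\theta^{-1/2}$. Let $\Theta=\theta^{11}$, and choose a norm on $Y$ and
its complexification with $|Fy|=\Theta^{-1/2}|y|$. We write $(x,y)$ for the
point $\pp+x\ee+y$, so that $F(x,y)=(\Theta x,Fy)$. For a small fixed $r>0$,
\begin{equation}
B_m(\Theta^{-m}x,y)=U(x)\,\mathcal R^m\,S(y)+O(\Theta^{-m/4})
\qquad(|x|,|y|\le2r),
\label{pass}
\end{equation}
where $U$ and $S$ are holomorphic, real at real points, and within $1/2$ of
$\one$.

These matrices are the usual holonomies \cite{BGV}. To verify (\ref{pass}),
note that $B_1(x,y)=\mathcal R+O(|x|+|y|)$, and that $|x|+|y|$ sums to $O(r)$
along any orbit segment in the stated region. All partial products are thus
within $O(r)$ of powers of $\mathcal R$. It follows that the limits
\[
S(y)=\lim_{j\to\infty}\mathcal R^{-j}B_j(0,y),\qquad
U(x)=\lim_{j\to\infty}B_j(\Theta^{-j}x,0)\,\mathcal R^{-j}
\]
exist, with errors $O(\Theta^{-j/2})$. On the first half of the passage the
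first coordinates sum to $O(\Theta^{-m/2})$. On the second half the second
coordinates sum to $O(\Theta^{-m/4})$. Replacing these coordinates by zero
gives (\ref{pass}).

The contraction will come from an excursion to $\qq$. We claim that there are
real $x_*,y_*$ and an integer $\ell>0$ such that $0<|x_*|\le r$, $|y_*|\le r$,
$F^\ell(x_*,0)=(0,y_*)$ on the torus, and
\begin{equation}
K=S(y_*)B_\ell(x_*,0)U(x_*)\quad\text{satisfies}\quad |Kv|<\tfrac1{10}
\quad\text{on an open arc of real unit vectors } v .
\label{K}
\end{equation}
The plane $Y$ is the kernel of the left eigenvector
$\mathbf u=(1,1+\theta^{-1},\theta)$ of $Q$, whose entries are rationally
independent. We can therefore write $\qq-\pp=x_1\ee-y_1$ with $x_1\ne0$ and
$y_1\in Y$. For a large integer $n$ consider the orbit
\[
\phi^{(j)}=\pp+(\Theta^j-\Theta^{j-n})x_1\ee
\equiv\qq+F^jy_1-\Theta^{j-n}x_1\ee
\equiv\pp+F^jy_1-F^{j-n}y_1 ,
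\]
where the congruences are modulo $2\pi\mathbb Z^3$.

Fix a large $j_0$. The first expression shows that $\phi^{(-j_0)}=(x_*,0)$ with
$0<|x_*|\le r$, and the third that $\phi^{(n+j_0)}=(0,y_*)$ with $|y_*|\le r$.
By the second, the orbit is within $O(\Theta^{-j_0/2})$ of $\qq$ for
$j_0\le j\le n-j_0$. If $j_0$ is large enough, all the matrices $B_1$ on this
stretch preserve and expand a fixed cone around the expanding direction of
$B_1(\qq)$. The norm of their product then tends to infinity with $n$. The two
remaining factors, of $2j_0$ steps each, have norms and inverse norms bounded
independently of $n$, by (\ref{det}). With $\ell=n+2j_0$, the matrix
$B_\ell(x_*,0)$ thus has unbounded norm and bounded determinant. Its smaller
singular value tends to zero, and (\ref{K}) holds for large $n$. We fix such an
$n$.

We can now construct the inductive step. A \emph{standard curve of size
$\epsilon$} is a holomorphic family, real for real $x$, of the form
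\[
\phi=(x,y(x)),\qquad s=(0,0,z(x)),\qquad |y(x)|\le r,\quad|z(x)|\le\epsilon
\qquad(|x|<r).
\]
We show that, for $\epsilon$ below a fixed $\epsilon_0$, every such curve
contains two separated pieces that are carried onto standard curves of size
$\epsilon/2$ in a bounded number of steps.

Take large integers $m,m'$, set $N=m+\ell+m'$, and consider
\[
x=\Theta^{-m}x_*+\Theta^{-N}x',\qquad|x'|\le2r .
\]
Under $F$ the point $(x,y(x))$ passes near $\pp$ for $m$ steps, follows the
excursion, and passes near $\pp$ for $m'$ more steps. Its positions after these
three stages are
\[
\big(x_*+\Theta^{-\ell-m'}x',\,F^my(x)\big),\quad
\big(\Theta^{-m'}x',\,y_*+F^{m+\ell}y(x)\big),\quad
\big(x',\,F^{m'}y_*+F^Ny(x)\big).
\]
The Schwarz lemma gives $y(x)-y(0)=O(\Theta^{-m})$ and
$z(x)-z(0)=O(\epsilon\,\Theta^{-m})$. Applying (\ref{pass}) to both passages,
we find
\begin{equation}
B_N(x,y(x))\,z(x)=U(x')\,\mathcal R^{m'}K\,\mathcal R^m\,S(y(0))\,z(0)
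+\epsilon\,o(1).
\label{step}
\end{equation}
Here $o(1)\to0$ as $m,m'\to\infty$, uniformly in $x'$ and over all standard
curves.

Choose $m_0$ so large that, for $m,m'\ge m_0$, the error in (\ref{step}) is at
most $\epsilon/8$ and the final second coordinate is at most $r/2$ in norm.
Require also $2r\Theta^{-m_0}\le|x_*|/10$, and fix $m'=m_0$. The vector
$S(y(0))z(0)$ is real and has length at most $3\epsilon/2$. Since $\mathcal R$
is an irrational rotation, there is $m_1$, independent of the curve, such that
\emph{at least two} values $m\in[m_0,m_1]$ turn its direction into the arc of
(\ref{K}). If the vector vanishes, any two values will do. For these values the
norm of (\ref{step}) is at most
\[
\Big(\frac32\cdot\frac1{10}\cdot\frac32+\frac18\Big)\epsilon=0.35\,\epsilon .
\]

Only finitely many values of $N$ are involved, so the errors in (\ref{ret}) are
uniform over all standard curves. If $\epsilon_0$ is small, the true image
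under $\Gamma\Phi^{11N}$ therefore has $|z|\le\epsilon/2$, $|y|\le r$, and
first coordinate $x'+O(\epsilon)$ on $|x'|\le2r$. By Rouch\'e's theorem and
Cauchy's estimate, this last function has a holomorphic inverse on the disc of
radius $r$, real on the real axis and $C^1$-close to the identity. After this
change of parameter the image is a standard curve of size $\epsilon/2$.

The old parameter is expressed through the new one by
\[
\iota(x')=\Theta^{-m}x_*+\Theta^{-N}\big(x'+O(\epsilon)\big).
\]
The two maps $\iota$ send $[-r/2,r/2]$ into itself. There is a fixed $\rho>0$
such that both satisfy $\rho\le\iota'\le1/2$ on this interval and their images
are at least $\rho$ apart. The separation holds because each image lies within
$\Theta^{-m}|x_*|/10$ of its point $\Theta^{-m}x_*$, and $\Theta>2$.

Iteration produces a binary tree of nested intervals and a compact limit set.
Two limit points whose branches first differ at level $k$ are at least $\rho^k$
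apart. The measure that gives equal weight to the two choices at each level
therefore satisfies (i), with
\begin{equation}
d=\log2\,/\log(1/\rho)>0 .
\label{d}
\end{equation}
This number depends on no model parameter.

At a limit point the $k$th stage has bounded length, and throughout it
$|s|=O(2^{-k}\epsilon)$ in the current Lorentz frame. It ends with a boost of
size $O(2^{-k}\epsilon)$. The product of all these boosts converges to a
transformation within $O(\epsilon)$ of the identity. The limiting frame differs
from the $k$th one by $O(2^{-k}\epsilon)$, so the bound
$|s|=O(2^{-k}\epsilon)$ on the $k$th stage holds in the limiting frame too.
Summing over $k$ gives $\sum_n|s_n|=O(\epsilon)$.

It remains to reach a standard curve from the data of (D). The entries of
$\mathbf u$ are positive, so $\mathbf l=c\,\ee+y_2$ with $c\ne0$ and
$y_2\in Y$. The numbers $\mathbf u\cdot2\pi\mathbf k$ with
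$\mathbf k\in\mathbb Z^3$ are dense in $\mathbb R$. Hence there is a real
$\zeta_0\in D$ with $\phi^0+\zeta_0\mathbf l\equiv\pp+y_0$ for some
$y_0\in Y$. For a large fixed $N$, the map $F^N$ sends the point of the
reference curve with parameter $\zeta=\zeta_0+\Theta^{-N}x/c$, $|x|\le2r$, to a
point $(x,y)$ with $|y|\le r/2$. For a family within $\eta$ of the reference
curve, $\Gamma\Phi^{11N}$ changes this image by $O(\eta)$. Reparametrizing as
above, we obtain a standard curve of size $O(\eta)$, whose parameter is related
to $\zeta$ by a bi-Lipschitz map. This completes the proof of (D).

Let us apply the criterion to the three models. With
$\Delta=\operatorname{diag}(\tan(\kappa/2),-1)$ and $0<\kappa<\pi$, direct
multiplication gives
\begin{equation}
\Delta\,T(2\cos\kappa+\delta)\,\Delta^{-1}
=R(\kappa)\Big(\one+\delta\,\frac{\Sigma-J}{2\sin\kappa}\Big),
\label{rot}
\end{equation}
where $\Sigma$ is a symmetric traceless matrix with $\Sigma^2=\one$. For (A),
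set $E=2\cos\kappa$ and let $\zeta=\kappa$ range over a small disc whose real
points correspond to energies in $I$. In the basis (\ref{rot}) the initial
quadruple is within $O(\lambda)$ of the reference curve $\phi=\kappa(1,2,4)$,
$s=0$. Then (D) and (\ref{bound}) prove (A), and they give the sharper estimate
\begin{equation}
\|\Delta M(w)\Delta^{-1}\|\le1+C\lambda
\quad\text{for every segment } w \text{ and every } E\in\mathcal E .
\label{sharp}
\end{equation}

For (B) and (C) we use an averaging fact. If a bounded sequence of matrices
$X_k$ has Ces\`aro mean $\bar X$, then
\begin{equation}
\prod_{k<N}\big(\one+\zeta X_k/N+O(N^{-2})\big)\longrightarrow e^{\zeta\bar X}
\label{euler}
\end{equation}
locally uniformly in $\zeta$. Indeed, cut the product into $b$ nearly equal
blocks. As $N\to\infty$, each block is $\one+\zeta\bar X/b+O(b^{-2})+o(1)$. Now
let $b\to\infty$.

In case (B) write $\xi_j(E_0)=2\cos\kappa$. In the fixed basis (\ref{rot}), the
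prefix of $\omega^*$ of length $N$ has the matrix
\[
R(N\kappa)\prod_{k<N}\big(\one+(E-E_0)X_k\big),\qquad
X_k=\frac{\Sigma R(2k\kappa)-J}{2\mu_{\omega^*_k}\sin\kappa}.
\]
The Tribonacci shift is uniquely ergodic. Its eigenfunctions are continuous,
and its eigenvalues are the numbers $e^{2\pi ix}$ with $x\in\mathbb Z[\theta]$
\cite{RH}. In a uniquely ergodic system with continuous eigenfunctions, the
twisted averages of a continuous function converge at every point and every
frequency, and the limit vanishes unless the frequency gives an eigenvalue
\cite{Rob}. Thus the mean $h$ of $e^{2ik\kappa}/\mu_{\omega^*_k}$ exists, and
$h=0$ unless $\kappa/\pi\in\mathbb Z[\theta]$. Let $h_0$ be the mean of
$1/\mu_{\omega^*_k}$. Since $e^{2i\kappa}\ne1$, pairing consecutive terms shows
that $|h|<h_0$. So $\bar X$ exists, is traceless, and has
\[
\det\bar X=(h_0^2-|h|^2)/(4\sin^2\kappa)>0 .
\]

Let $N_n$ be the length of the prefix belonging to $P_n$, so that
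$N_{n+1}/N_n\to\theta$. Put $E=E_0+\zeta/N_n$ with $|\zeta|<1$. By
(\ref{euler}), along a subsequence of $n$,
\begin{equation}
P_{n+i}\longrightarrow R(\psi_i^0)\,e^{\zeta\theta^i\bar X},
\qquad i=0,1,2,3,
\label{limit}
\end{equation}
where $\psi_i^0$ is the limit of $N_{n+i}\kappa$ modulo $2\pi$. If $h=0$, then
$\bar X$ is a nonzero multiple of $J$, and (\ref{limit}) is a reference curve
with $\mathbf l\propto\ee$.

If $h\ne0$, then $\kappa/\pi\in\mathbb Z[\theta]$. The integers
$L_n=N_{n+1}-N_n$ obey the Tribonacci recursion, so $\theta L_n-L_{n+1}\to0$.
Hence $\kappa L_n\to0$ modulo $\pi$, and all $R(\psi_i^0)$ equal $\pm P$ for
one rotation $P$. The limits (\ref{limit}) take the form
\[
\pm(P\cos\chi_i+P'\sin\chi_i),\qquad
\chi_i=\zeta\theta^i\sqrt{\det\bar X},\qquad P'=P\bar X/\sqrt{\det\bar X}.
\]
They satisfy $X^\dagger=X$ and $\det X=1$ for all $\zeta$, so $P,P'$ are
orthonormal for the Lorentz form. A fixed Lorentz transformation carries their
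span to $s=0$, and we again obtain a reference curve with
$\mathbf l\propto\ee$.

In both cases, fix $n$ so large that the energies involved lie in $I$ and the
quadruple $(P_n,\ldots,P_{n+3})$ is within $\eta_0/2$ of the reference curve.
It stays within $\eta_0$ under all sufficiently small changes of $V_j$ and
$\mu_j$. The finitely many earlier levels contribute a bounded amount to
(\ref{bound}), and (B) follows.

For (C), let $\bar m$ be the mean mass and conjugate by
$\operatorname{diag}(\sqrt{\bar m}\,\Omega/2,-1)$. Then $T_j$ becomes
\[
\one+\Omega\begin{pmatrix}0&-\sqrt{\bar m}\\ m_j/\sqrt{\bar m}&0\end{pmatrix}
+O(\Omega^2).
\]
With $\Omega=\zeta/N_n$ and $|\zeta-1|<1/2$, Eq.~(\ref{euler}) gives
$P_{n+i}\to R(\zeta\theta^i\sqrt{\bar m})$. Criterion (D) therefore applies for
every large $n$, which proves (C).

We now turn to the transport properties of these states. Attach a segment of
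$N$ sites to uniform leads with parameters $V_0,\mu_0$, through contacts
$\sqrt{\mu_0\mu_j}$, and assume $|\xi_0|<2$. In the basis (\ref{rot}) that
makes $T(\xi_0)$ a rotation, the transmission coefficient is given in terms of
the matrix $M$ of the segment by
\begin{equation}
\tau=\frac{4}{\big(\|M\|+\|M\|^{-1}\big)^2}.
\label{tau}
\end{equation}
For $E\in\mathcal E$ it is thus \emph{bounded below for all lengths and
positions of the segment}. In case (A), with $V_0=0$ and $\mu_0=1$,
Eq.~(\ref{sharp}) gives $\tau\ge1-C\lambda^2$.

The chain also comes arbitrarily close to transparency. Consider the map that
shifts $\omega$ and sends a matrix $g$ to $T_{\omega_0}g$. The forward orbit of
$(\omega,\one)$ has compact closure, which contains a minimal set. The
Tribonacci shift is minimal, so this set contains some point $(\omega,g)$, and
that point is recurrent. Multiplying on the right by $g^{-1}$ shows that
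$(\omega,\one)$ is recurrent too. Hence $M\to\one$ and $\tau\to1$ along a
sequence of lengths.

The spatial structure follows just as directly. For $E\in\mathcal E$ all
solutions of (\ref{wave}) are bounded, so $E$ belongs to the spectrum. Take a
complex solution whose real and imaginary parts are independent. Its current
$\operatorname{Im}(\bar v_nv_{n+1})$ is a nonzero constant, and therefore
$c\le|u_n|\le C$ at every site, with $c>0$. The normalized moments
$\sum_{n\le N}|u_n|^{2q}/(\sum_{n\le N}|u_n|^2)^q$ are then comparable to
$N^{1-q}$. So \emph{the multifractal dimensions $D_q$ equal one for every real
$q$}. This is the behavior observed at the commuting energies in
Ref.~\cite{MD}. It is compatible with Ref.~\cite{K}, whose dimensions are
averages over all states at strong modulation.

Finally, the size of $\mathcal E$ shows up in the spreading of a wave packet,
by the method of Damanik and Tcheremchantsev \cite{DT}. In cases (A) and (B),
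let $\mathcal G_n=\langle n|(H-E-i/\mathcal T)^{-1}|0\rangle$ and $p>0$. The
time-averaged moments of an electron started at the origin are
\[
\langle|n|^p\rangle_{\mathcal T}
\equiv\frac2{\mathcal T}\int_0^\infty\!dt\,e^{-2t/\mathcal T}
\sum_n|n|^p|\langle n|e^{-itH}|0\rangle|^2
=\frac1{\pi\mathcal T}\int dE\sum_n|n|^p|\mathcal G_n|^2 .
\]
Suppose $E$ is within $1/\mathcal T$ of $\mathcal E$. Expanding in the energy
difference shows that the transfer matrices at $E+i/\mathcal T$ and their
inverses remain bounded over $\mathcal T$ sites. The equation at the origin
forces $|\mathcal G_{-1}|+|\mathcal G_0|+|\mathcal G_1|\ge c$. Hence
$|\mathcal G_n|^2+|\mathcal G_{n+1}|^2\ge c'$ for $|n|\le\mathcal T$ on at
least one side of the origin. By (i), these energies have measure at least
$c\,\mathcal T^{d-1}$. For large $\mathcal T$ we conclude that
\begin{equation}
\langle|n|^p\rangle_{\mathcal T}\ge c_p\,\mathcal T^{\,p-1+d}.
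\label{moments}
\end{equation}
The transport exponent of order $p$ is thus at least $1-(1-d)/p$. It tends to
the ballistic value as $p\to\infty$, already at nonzero modulation in the
on-site model.

To summarize, commutation of block matrices is not necessary for extended
states in a quasiperiodic chain. In Tribonacci systems the renormalization can
drive noncommuting matrices toward a commuting family at a geometric rate, and
it does so on sets of energies of positive dimension. Unlike the commuting
states, the resulting ones are destroyed by random reordering of the atoms, so
they depend on the long-range order itself. The constant (\ref{d}) is not
evaluated here, and the proof does not decide whether the on-site model retains
extended states at strong modulation. For the analogous substitutions on four
or more letters the deviation has more components, and a single plane rotation
no longer suffices to steer it. That case remains open.

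\end{document}
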